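\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\begin{document}

\title{Diagonal form factors for non-diagonal scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the diagonal form factors of local operators to all orders in the
inverse volume for an arbitrary factorized scattering matrix, using the form
factor axioms and the locality of wave packets. We also prove that the
polarized symmetric form factors are finite, and that the P\'almai--Tak\'acs
conjecture is false for four sine-Gordon particles at every coupling which is
not reflectionless.
\end{abstract}

\section{Introduction}

In two dimensional integrable quantum field theories the bootstrap provides the
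scattering matrix \cite{ZZ} and the form factors \cite{Smirnov} on the infinite
line. Applications to finite temperature or to AdS/CFT need the matrix elements
on a circle of length $L$. The first step is the Bethe-Yang (BY) domain, where
all powers of $1/L$ are kept and exponentially small terms are dropped.

For diagonal scattering this domain is well understood. Pozsgay and Tak\'acs
obtained the non-diagonal matrix elements \cite{PT1}. The formula for the
diagonal ones was conjectured in \cite{Saleur,PT2}, and it leads to the
LeClair-Mussardo series \cite{LM,Pozsgay}. Bajnok and Wu derived it by adding
one particle to the bra and sending its rapidity to infinity \cite{BW}. Their
argument needs a single particle species, $S(\infty)=1$, and an operator with
the cluster property and a non-zero one-particle form factor.

Less is known when the scattering mixes internal states. The non-diagonal
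formula carries over \cite{FPT}. For diagonal elements there is a conjecture of
P\'almai and Tak\'acs \cite{PaT}, who tested it numerically for two sine-Gordon
particles. It received further support at low temperature \cite{BT}. Heged\H{u}s
checked it up to three particles for the trace of the stress tensor and for the
$U(1)$ current \cite{H1}. He pointed out that even the finiteness of the
symmetric form factors in the conjecture was unproved. There are also results
which rest on a specific lattice or Bethe Ansatz solution: the fermionic basis
formulas of the sine-Gordon model \cite{H2}, and an expansion in off-shell Bethe
roots for $\mathfrak{gl}(3)$ and $\mathfrak{gl}(2|1)$ models \cite{HPP}.

Here we derive a formula in terms of bootstrap form factors which holds for any
factorized scattering matrix and any local operator. None of the conditions of
\cite{BW} listed above is needed. We prove the finiteness asked for in
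\cite{H1}. We then show that the conjecture of \cite{PaT} is correct up to three
particles for operators even under charge conjugation, but fails for four.

Section 2 collects the known facts, our assumptions and the result. Section 3
contains the proof. Section 4 deals with the P\'almai--Tak\'acs conjecture, and
section 5 concludes.

\section{The formula for diagonal large volume form factors}

We first recall the axioms in matrix form, then turn to the circle.

\subsection{Form factors in infinite volume}

Consider a multiplet of mass $m$ with a finite dimensional internal space $V$.
Particles carry labels $j\in N=\{1,\dots,n\}$, momenta $p_j=m\sinh\theta_j$ and
energies $E_j=m\cosh\theta_j$. Each label keeps its own copy of $V$. The matrix
$S_{jk}=S_{jk}(\theta_j-\theta_k)$ is analytic and unitary for real rapidities.
It satisfies $S_{jk}S_{kj}=1$ and the Yang-Baxter equation.

A state $|\theta,\Psi\rangle$, normalized to
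$\prod_j2\pi\delta(\theta_j'-\theta_j)$, is specified by
$\theta_1>\dots>\theta_n$ and a unit vector $\Psi\in V^{\otimes n}$. Its
amplitude $\Psi_\sigma$ in any other ordering $\sigma$ of the labels is fixed by
\begin{equation}
\Psi_{(1,\dots,n)}=\Psi\ ;\qquad
\Psi_{(\dots k,j\dots)}=S_{jk}\Psi_{(\dots j,k\dots)} .
\end{equation}

Let $\cO$ be an operator at the origin which is local with respect to the
particles. For an ordered subset $\sigma=(\sigma_1,\dots,\sigma_r)$ we regard
the elementary form factor
$F(\theta'_{\sigma_r}+i\pi,\dots,\theta'_{\sigma_1}+i\pi,
\theta_{\sigma_1},\dots,\theta_{\sigma_r})$, with the first $r$ indices
conjugated, as a matrix $F_\sigma(\theta'|\theta)$ on $V^{\otimes r}$. The
permutation and kinematical singularity axioms \cite{Smirnov} read
\begin{align}
F_{(\dots j,k\dots)}&=S_{jk}(\theta'_j-\theta'_k)^{-1}\,F_{(\dots k,j\dots)}\,
S_{jk}(\theta_j-\theta_k), \label{perm}\\
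\Res_{\theta_j'=\theta_j}F_{(j,\sigma)}&=
i\left[F_\sigma-M_j(\theta')^{-1}F_\sigma M_j(\theta)\right]\ ;\qquad
M_j=S_{j\sigma_r}\cdots S_{j\sigma_1}. \label{kin}
\end{align}
We write $\theta'=\theta+\eps$. For distinct real $\theta_j$ the only
singularities near $\eps=0$ are these simple poles, so
$F_\sigma\prod_{j\in\sigma}\eps_j$ is holomorphic.

For $A\subset N$ let $\bar A$ be its complement, and let $\eps_A$ be the vector
$\eps$ with its components in $\bar A$ set to zero. Given an analytic family
$\Psi(\theta)$, we define the scalar functions
\begin{equation}
f_A(\eps)=\Psi_{(\bar A,A)}(\theta+\eps_A)^\dagger
\left[1_{\bar A}\otimes F_A(\theta+\eps_A|\theta)\right]
\Psi_{(\bar A,A)}(\theta)\ ;\qquad f_\emptyset=\langle0|\cO|0\rangle .
\label{fA}
\end{equation}
The adjoint is continued analytically from real $\eps$. By (\ref{perm}) and
unitarity, $f_A$ does not depend on the orderings inside $A$ and $\bar A$. For
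small $\eps$ the crossing formula becomes
\begin{equation}
\langle\theta',\Psi(\theta')|\cO|\theta,\Psi(\theta)\rangle=
\sum_{A\subset N}f_A(\eps-i0)\prod_{j\in\bar A}2\pi\delta(\eps_j).
\label{cross}
\end{equation}

\subsection{Form factors in the BY domain}

On the circle $\Psi$ must be a joint eigenvector of the commuting unitary
matrices $T_j=S_{j,j-1}\cdots S_{j1}S_{jn}\cdots S_{j,j+1}$. If the eigenvalues
are $e^{i\delta_j(\theta)}$, this means that
\begin{equation}
\Psi_{(\sigma,j)}=e^{i\delta_j}\Psi_{(j,\sigma)} \label{cyc}
\end{equation}
for every ordering $\sigma$ of $N\setminus j$. We work on a small cube $U$ of
distinct rapidities on which $\Psi$ and $\delta_j$ are analytic. Such cubes exist
around all points except those where the multiplicities of the joint spectrum
change. In particular, degeneracies due to a symmetry are allowed.

The rapidities $\theta^I$ of the normalized state $|I\rangle_L$ solve the BY
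equations
\begin{equation}
Q_j\equiv p_jL+\delta_j=2\pi I_j\ ;\qquad
G_{jk}=\partial_kQ_j\ ;\qquad \rho=\det G .
\end{equation}
We write $G_A$ for the principal submatrix on $A$, and $\rho_I=\rho(\theta^I)$.
For $k\neq j$ first order perturbation theory gives
\begin{equation}
-\partial_k\delta_j=\phi_{jk}\equiv\Psi_\sigma^\dagger\hat\phi_{jk}\Psi_\sigma
\ ;\qquad \hat\phi_{jk}=-iS_{jk}^{-1}S_{jk}' , \label{phi}
\end{equation}
where $\sigma$ is any ordering in which $j$ immediately precedes $k$. Since
$\hat\phi_{kj}=S_{jk}\hat\phi_{jk}S_{jk}^{-1}$, we have $\phi_{jk}=\phi_{kj}$.
Let $\mathcal L^A$ be the matrix on $A$ with off-diagonal entries $-\phi_{jk}$
and vanishing row sums. Boost invariance of $\delta_j$ implies
$G=\diag(E_jL)+\mathcal L^N$.

When two states share no rapidity, their matrix element is the infinite volume
form factor divided by the square roots of the densities \cite{PT1,FPT}. The
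reason is that operators localized on an arc cannot distinguish the circle from
the line. We use this locality in the following form. Take a smooth function
$\chi$ with compact support in $U$, set $g=\chi\,e^{iy\cdot Q}$, and form the
wave packets
\begin{equation}
\langle g|=\int\frac{d^n\theta'}{(2\pi)^n}\,g(\theta')
\langle\theta',\Psi(\theta')|\ ;\qquad
{}_L\langle g|=\sum_J\frac{g(\theta^J)}{\sqrt{\rho_J}}\,{}_L\langle J| .
\end{equation}
In these packets particle $j$ sits within a distance $O(1)$ of $x=y_jL$. Call
$y$ \emph{admissible} if $0,y_1,\dots,y_n$ lie in an interval of length
$n/(n+1)$, so that the packet and the operator leave a finite fraction of the
circle empty. We assume that, uniformly for admissible $y$,
\begin{equation}
\sqrt{\rho_I}\ {}_L\langle g|\cO|I\rangle_L=
\langle g|\cO|\theta^I,\Psi\rangle+O(L^{-\infty}). \label{loc}
\end{equation}
Here $O(L^{-\infty})$ means smaller than any power, with the rapidities kept in
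a compact subset of $U$.

If $\langle g|=\langle0|X_g$ with smeared operators $X_g$, then (\ref{loc}) is
the formula of \cite{PT1} for matrix elements with the \emph{vacuum}, applied to
$X_g$ and $X_g\cO$. Like that formula, it is a physical input which we do not
derive from a construction of the field theory. It is used only in section 3.3.
Section 3.4 gives an alternative which starts from the inputs of \cite{BW}.

\subsection{The result}

We define the connected and symmetric evaluations by
\begin{equation}
f_A^c=\Big(\prod_{j\in A}\partial_{\eps_j}\Big)
\Big(f_A\prod_{j\in A}\eps_j\Big)\Big|_{\eps=0}\ ;\qquad
f_A^s=\lim_{\varepsilon\to0}f_A(\varepsilon,\dots,\varepsilon).
\end{equation}
Thus $f_A^c$ is the constant term of the Laurent series of $f_A$. We claim that
the axioms make $f_A^s$ finite, and that together with (\ref{loc}) they imply
\begin{equation}
\boxed{\ {}_L\langle I|\cO|I\rangle_L
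=\frac1\rho\sum_{A\subset N}f_A^c\det G_{\bar A}+O(L^{-\infty})
=\frac1\rho\sum_{A\subset N}f_A^s\,\rho^s_{\bar A}+O(L^{-\infty})\ }
\label{main}
\end{equation}
where $\rho^s_B=\det\big(\diag(E_jL)_{j\in B}+\mathcal L^B\big)$ and everything
is evaluated at $\theta^I$.

For $\dim V=1$ these are the formulas of \cite{Saleur,PT2,BW}. In general
$f_A^c$ depends on the spectators in $\bar A$ as well. It also contains
derivatives of $\Psi$, because the poles of the matrix $F_A$ multiply the Taylor
coefficients of the bra vector in (\ref{fA}).

\section{The proof of the large volume formula}

The idea is that the periodicity (\ref{cyc}) turns the matrix equation
(\ref{kin}) into a scalar one. We can then subtract all poles exactly, with
counterterms which vanish on the solutions of the BY equations. What remains is
a holomorphic function, and we show that it gives both the diagonal and the
non-diagonal matrix elements. The use of residues to generate Gaudin minors goes
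back to the algebraic Bethe Ansatz \cite{Korepin,IK} and also underlies
\cite{PT2,BW,HPP}.

\subsection{Removing the poles}

Set $u_j(\eps)=Q_j(\theta+\eps)-Q_j(\theta)$. To find the residue of $f_A$ at
$\eps_j=0$, order $A$ as $(j,\sigma)$ and apply (\ref{kin}). The first term is
$F_\sigma$ between two vectors $\Psi_{(\bar A,j,\sigma)}$, which is
$f_{A\setminus j}$. In the second term
\[
M_j\Psi_{(\bar A,j,\sigma)}=\Psi_{(\bar A,\sigma,j)}
=e^{i\delta_j}\Psi_{(j,\bar A,\sigma)} .
\]
This holds for the ket at $\theta$ and for the bra at
$\theta+\eps_{A\setminus j}$. The second term is therefore $f_{A\setminus j}$
times the ratio of the two phases. Since $p_j$ is the same on both sides,
\begin{equation}
\Res_{\eps_j=0}f_A=i\left(1-e^{-iu_j(\eps_{A\setminus j})}\right)
f_{A\setminus j}. \label{res}
\end{equation}

Fix $0<a<1$, write $\Delta p_j=p(\theta_j+\eps_j)-p(\theta_j)$ and let
\begin{equation}
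w_j(\eps)=i\,e^{iaL\Delta p_j}\left(1-e^{-iu_j(\eps)}\right).
\end{equation}
We define functions $c_A$ of $\eps_A$ recursively by
\begin{equation}
f_A=\sum_{C\subset A}c_C\prod_{j\in A\setminus C}\frac{w_j(\eps_A)}{\eps_j}.
\label{dec}
\end{equation}
For one particle $c_1=f_1-f_\emptyset w_1/\eps_1$. Its residue vanishes by
(\ref{res}), and $c_1(0)=f_1(0)+G_{11}f_\emptyset$. For two particles, with $w_j$
evaluated at $(\eps_1,\eps_2)$,
\[
c_{12}=f_{12}-\frac{w_2}{\eps_2}c_1-\frac{w_1}{\eps_1}c_2
-\frac{w_1w_2}{\eps_1\eps_2}f_\emptyset .
\]
At $\eps_2=0$ the counterterms have residue
$w_2(c_1+f_\emptyset w_1/\eps_1)=w_2f_1$, which cancels that of $f_{12}$.

In general \emph{every $c_A$ is holomorphic}. Suppose this holds for the proper
subsets of $A$. Then $c_A\prod_{j\in A}\eps_j$ is holomorphic. Among the terms
$C\neq A$ of (\ref{dec}), only those with $j\notin C$ are singular at $\eps_j=0$.
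By (\ref{dec}) for $A\setminus j$, their residues add up to
$w_j(\eps_{A\setminus j})f_{A\setminus j}$, which is the right hand side of
(\ref{res}). Hence $c_A\prod_{j\in A}\eps_j$ vanishes on every hyperplane
$\eps_j=0$. It is therefore divisible by $\prod_{j\in A}\eps_j$, and the
induction is complete.

Since $w_j=-\sum_kG_{jk}\eps_k+O(\eps^2)$, the Laurent series of $f_A$ has no
terms of negative total degree. Its part of degree zero is
\begin{equation}
\hat f_A=\sum_{C\subset A}c_C(0)\prod_{j\in A\setminus C}d_j\ ;\qquad
d_j=-\frac1{\eps_j}\sum_{k\in A}G_{jk}\eps_k . \label{lead}
\end{equation}
So $f_A$ has a finite limit along every ray with non-zero components. For $A=N$
and equal $\eps_j$ this is the finiteness of the polarized symmetric form factor
left open in \cite{H1}. It also follows that $f_A^c$ and $f_A^s$ do not depend
on the phase of $\Psi(\theta)$, since a change of phase multiplies $f_A$ by
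$1+O(\eps)$.

\subsection{The value on the BY solutions}

Let $\eps^*$ be a point where all $u_j\in2\pi\mathbb Z$, and let
$B=\{j:\eps_j^*=0\}$. The diagonal case is $\eps^*=0$, $B=N$. In this subsection
$G$ is evaluated at $\theta+\eps^*$, and $f_A^c$ denotes the constant term of
the expansion in $\zeta=\eps-\eps^*$. We claim that for $A\supset\bar B$
\begin{equation}
c_A(\eps^*)=\sum_{K\subset A\cap B}f^c_{A\setminus K}\det G_K . \label{value}
\end{equation}

We take the constant term of (\ref{dec}). As $\eps_A^*=\eps^*$, every $w_j$
vanishes at $\zeta=0$. For $j\notin B$ the factor $w_j/\eps_j$ has positive
degree, so terms containing it do not contribute. For $j\in B$ this factor starts
with $-\sum_{k\in A}G_{jk}\zeta_k/\zeta_j$. The constant term of the product over
$j\in K$ is then $(-1)^{|K|}$ times the permanent of $G_K$. Thus
\begin{equation}
f_A^c=\sum_{K\subset A\cap B}(-1)^{|K|}\per G_K\ c_{A\setminus K}(\eps^*).
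\label{per}
\end{equation}
For every non-empty set $M$ we have the classical identity
\[
\sum_{K\subset M}(-1)^{|K|}\per G_K\,\det G_{M\setminus K}=0 .
\]
Indeed, each term is a permutation of $M$ whose cycles are distributed between
the two factors. A cycle of length $r$ has sign $(-1)^r$ in the first factor and
$(-1)^{r-1}$ in the second, so the two choices cancel. Inserting (\ref{per})
into the right hand side of (\ref{value}) and using this identity proves the
claim. Note that (\ref{value}) does not depend on $a$.

The two numerators in (\ref{main}) are related as in the scalar case \cite{PT2}.
Substituting (\ref{value}) at $\eps^*=0$ into (\ref{lead}) gives
$\hat f_A=\sum_{C\subset A}f_C^c\det(G+\diag d)_{A\setminus C}$. For equal
$\eps_j$ we have $G_A+\diag d=\mathcal L^A$, so
\[
f_A^s=\sum_{C\subset A}f_C^c\det\mathcal L^A_{A\setminus C}.
\]
By the matrix-tree theorem \cite{Chaiken}, $\det G_{\bar C}$ is a sum over rooted
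spanning forests on $N$ in which all points of $C$ are roots. Edges have weight
$\phi_{jk}$ and the roots outside $C$ have weight $E_jL$. Grouping the forests
by the union $A$ of the trees rooted in $C$ gives
\[
\det G_{\bar C}=\sum_{A\supset C}\det\mathcal L^A_{A\setminus C}\,
\rho^s_{\bar A}.
\]
Hence both numerators equal $c_N(0)$.

\subsection{From the holomorphic part to the matrix element}

Put $\theta=\theta^I$ and let $y$ be admissible. With $\kappa=1/(2n+2)$ we can
choose $a$ such that $0$ and all $y_j$ lie in $[-a+\kappa,\,1-a-\kappa]$. We show
from the axioms alone that
\begin{equation}
\sum_J\frac{g(\theta^J)\,c_N(\theta^J-\theta)}{\rho_J}=
\langle g|\cO|\theta,\Psi\rangle+O(L^{-\infty}). \label{sum}
\end{equation}
For large $L$ the map $Q$ is a diffeomorphism on $U$, and $gc_N$ is smooth with
compact support. Poisson summation turns the left hand side into
\begin{equation}
\sum_{\ell\in\mathbb Z^n}\int\frac{d^n\eps}{(2\pi)^n}\,\chi(\theta+\eps)\,
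e^{i(y+\ell)\cdot Q(\theta+\eps)}\,c_N(\eps). \label{poisson}
\end{equation}
Solving (\ref{dec}) by iteration we obtain a sum over chains of subsets,
\begin{equation}
c_N=\sum_{A=C_0\subsetneq\dots\subsetneq C_r=N}(-1)^rf_A
\prod_{l=1}^r\ \prod_{j\in C_l\setminus C_{l-1}}\frac{w_j(\eps_{C_l})}{\eps_j}.
\label{chain}
\end{equation}
Each $w_j$ consists of the term $ie^{iaL\Delta p_j}$ and a term proportional to
$e^{i(a-1)L\Delta p_j}$. The integrand of (\ref{poisson}) is therefore a finite
sum of expressions $b\,e^{i\Phi}/\prod_k\eps_k$. Here $b$ is smooth and compactly
supported, with derivatives bounded independently of $L$ and $\ell$, and
\[
\Phi=\sum_k\big[(y_k+\ell_k)Q_k(\theta+\eps)+\tau_kL\Delta p_k\big]\ ;\qquad
\tau_k\in\{0,a,a-1\}.
\]
Because $c_N$ is regular, we may give each pole either prescription $\pm i0$,
provided that we use the same one in all terms.

We need one estimate. Suppose that all derivatives of $\Phi$ are $O(R)$, that
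the $j$th pole is $1/(\eps_j\pm i0)$, and that
$\pm\partial_j\Phi\geq\mathrm{const}\cdot R>0$ with the same sign. Then the
integral is $O(R^{-\infty})$. To see this write
\[
\frac1{\eps_j\pm i0}=\mp i\int_0^\infty e^{\pm ix\eps_j}dx .
\]
The $\eps_j$ derivative of the total phase has modulus at least
$\mathrm{const}\cdot R+x$. Each integration by parts in $\eps_j$ thus gains a
factor $O((R+x)^{-1})$. The other poles, or delta functions in their place, are
distributions of order at most one and cost at most $R^{n-1}$.

For $\ell\neq0$ choose $j$ with the largest $|\ell_j|$. We have
\[
\partial_j\Phi=LE(\theta_j')(\tau_j+y_j+\ell_j)+O(|\ell_j|).
\]
For all three values of $\tau_j$, the bracket has the sign of $\ell_j$ and
modulus at least $\kappa|\ell_j|$. We take the prescription of this sign, and the
estimate applies with $R=L|\ell_j|$. The sum over $\ell\neq0$ is therefore
$O(L^{-\infty})$.

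For $\ell=0$ we use $-i0$ in all variables. Consider a chain in (\ref{chain}) and
an index $j\notin A$. The term of $w_j$ with $\tau_j=a-1$ is negligible, as
$a-1+y_j\leq-\kappa$. In the term with $\tau_j=a$ we write
\[
\frac1{\eps_j-i0}=2\pi i\,\delta(\eps_j)+\frac1{\eps_j+i0}.
\]
The last piece is negligible, as $a+y_j\geq\kappa$. So $w_j/\eps_j$ may be
replaced by $-2\pi\delta(\eps_j)$. The sum of $(-1)^r$ over the chains from $A$
to $N$ is the M\"obius function $(-1)^{|\bar A|}$. Thus $c_N$ is replaced by the
right hand side of (\ref{cross}), which proves (\ref{sum}).

Now we subtract (\ref{sum}) from (\ref{loc}):
\begin{equation}
\sum_Je^{2\pi iy\cdot J}\,\frac{\chi(\theta^J)}{\rho_J}
\Big[\sqrt{\rho_I\rho_J}\ {}_L\langle J|\cO|I\rangle_L
-c_N(\theta^J-\theta^I)\Big]=O(L^{-\infty}). \label{fourier}
\end{equation}
By (\ref{value}) the square bracket does not depend on $a$, so the left hand side
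is a periodic function of $y$. Every $y$ is congruent modulo $\mathbb Z^n$ to an
admissible one: cut the unit circle in the largest gap between the $n+1$ points
$0,y_1,\dots,y_n$. Hence (\ref{fourier}) holds uniformly for all $y$, and every
Fourier coefficient is $O(L^{-\infty})$. As $\rho_J=O(L^n)$, we conclude that
\begin{equation}
{}_L\langle J|\cO|I\rangle_L=\frac1{\sqrt{\rho_I\rho_J}}
\sum_{K\subset B}f^c_{N\setminus K}\det G_K+O(L^{-\infty})\ ;\qquad
B=\{j:\theta_j^J=\theta_j^I\}.
\end{equation}
For $J=I$ this is (\ref{main}). For $B=\emptyset$ we recover the known
non-diagonal formula. The intermediate cases give the disconnected terms for
states of $U$ which share only some rapidities.

If the non-diagonal formula is granted and no other $J$ shares a rapidity with
$I$, then only the term $J=I$ survives in (\ref{fourier}). In that case
(\ref{loc}) is needed only at $y=0$, for a packet which does not depend on $L$.

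\subsection{The limit of a non-diagonal form factor}

The same numerator results from the strategy of \cite{BW}, whenever a
deformation is available which separates the two states. Suppose that
$f_A^\lambda$ and $u_j^\lambda$ satisfy (\ref{res}). Suppose also that
$f_A^\lambda\prod_{j\in A}\eps_j$ and $u_j^\lambda$ are holomorphic and tend to
their undeformed values uniformly on a polydisc as $\lambda\to0$. This is the
situation for the extra particle of \cite{BW}, with $\lambda=e^{-\theta}$, under
the conditions of that paper. It also describes operators whose form factors
depend analytically on a small semi-locality index, with the bra in the twisted
sector.

By section 3.1 the $c_A^\lambda$ are holomorphic. By (\ref{chain}) they converge
on a torus $|\eps_j|=\mathrm{const}$, hence inside it by Cauchy's formula. Let
$\eps^\lambda\to0$ solve the deformed BY equations $u^\lambda=0$ and have no
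vanishing component. All counterterms vanish there, so
\begin{equation}
f_N^\lambda(\eps^\lambda)=c_N^\lambda(\eps^\lambda)\longrightarrow c_N(0)
=\sum_Af_A^c\det G_{\bar A}.
\end{equation}
The limit depends neither on the deformation nor on the relative rates at which
the $\eps_j^\lambda$ vanish.

\subsection{A check for conserved currents}

Let $j^\mu$ be a conserved current with its vacuum value subtracted, whose charge
acts on particle $k$ as the matrix $\hat h_k$. Set
$h_k=\Psi^\dagger\hat h_k\Psi$, $v^0_k=E_k$ and $v^1_k=p_k$. We claim that for
non-empty $A$
\begin{equation}
c_A^\mu(0)=v^\mu\cdot\adj(G_A)\,h , \label{current}
\end{equation}
where $\adj$ is the adjugate matrix. A similar induction was used for spin chains
in \cite{Fukai}.

For $A=\{k\}$ the claim follows from the one-particle form factor
$v_k^\mu\hat h_k$, because by (\ref{cyc}) a cyclic reordering changes $\Psi$
only by a phase. For $|A|\geq2$ assume the claim for smaller sets, and let
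$r^\mu$ be the difference of the two sides of (\ref{current}). Then (\ref{lead})
gives
\[
\hat f_A^\mu=r^\mu+v^\mu\cdot\adj(G_A+\diag d)\,h .
\]
The matrix $G_A+\diag d$ annihilates $\eps$, so its adjugate maps $h$ to a
multiple of $\eps$. Current conservation,
$(v^1\cdot\eps)\hat f_A^0=(v^0\cdot\eps)\hat f_A^1$, therefore reduces to
$r^0v^1=r^1v^0$. For distinct rapidities $v^0$ and $v^1$ are linearly
independent, so $r^\mu=0$.

Since $G$ is symmetric with row sums $E_jL$, formula (\ref{main}) now gives
\[
\langle j^0\rangle=\frac1L\sum_kh_k\ ;\qquad \langle j^1\rangle=p\cdot G^{-1}h
\]
for all $n$. The first is the value required by translation invariance. The
second has the form known from \cite{BPP,H1}.

For the energy density, $h_k=E_k$, the same calculation gives the symmetric form
factors of one- and two-particle states:
\begin{equation}
f^s_{\{j\}}=E_j^2\ ;\qquad f^s_{\{k,l\}}=(E_k+E_l)^2\phi_{kl}. \label{energy}
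\end{equation}

\section{The P\'almai--Tak\'acs conjecture}

In \cite{PaT} the vector $\Psi$ is expanded in products of transfer matrix
eigenvectors of the two subsystems,
$\Psi=\sum_{s,t}\mathcal C_{st}\Psi_A^{(s)}\otimes\Psi_{\bar A}^{(t)}$. The
conjecture is that, up to exponentially small terms,
\begin{equation}
\rho\ {}_L\langle I|\cO|I\rangle_L=\sum_{A\subset N}\sum_{s,t}
|\mathcal C_{st}|^2\,F^{(s)}(A)\,\rho^{(t)}(\bar A). \label{PT}
\end{equation}
Here $F^{(s)}(A)$ is the symmetric form factor and $\rho^{(t)}(\bar A)$ the
density of states, each computed for the isolated subsystem.

One could also read (\ref{PT}) with $\Psi_{(\bar A,A)}$ expanded in place of
$\Psi$, and our arguments apply to both readings. The complex conjugation of the
eigenvectors discussed in \cite{H1} is fixed here by (\ref{kin}) and
(\ref{cyc}). It does not affect $|\mathcal C_{st}|$ or the densities.

In the sine-Gordon model, with $\gamma=\pi/\xi$, the scattering matrix divided by
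a scalar phase equals $1$ for equal charges. For opposite charges it equals
$S_T+S_R\sigma^x$, where
\begin{equation}
S_T=\frac{\sinh(\theta/\xi)}{\sinh(i\gamma-\theta/\xi)}\ ;\qquad
S_R=\frac{i\sin\gamma}{\sinh(i\gamma-\theta/\xi)} .
\end{equation}

\subsection{Up to three particles}

Let $\cO$ be neutral and even under charge conjugation, and let $n\leq3$. Then
(\ref{PT}) agrees term by term with the second form of (\ref{main}). This is
immediate for $A=\emptyset$ and $A=N$. For the other subsets, $(\bar A,A)$ can be
chosen as a cyclic reordering, which changes $\Psi$ only by a phase.

The one-particle form factor is a multiple of the identity. The two-particle
form factor and $\hat\phi_{kl}$ are diagonal in the constant eigenbasis
$|{+}{+}\rangle$, $|{-}{-}\rangle$, $|{+}{-}\rangle\pm|{-}{+}\rangle$. The
diagonal entries of this form factor have finite symmetric limits by section
3.1. So for $|A|=2$ the function $f_A^s$ is the average of $F^{(s)}(A)$ with the
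weights $|\mathcal C_{st}|^2$. For $|\bar A|=2$ the density $\rho^s_{\bar A}$ is
affine in $\phi_{kl}$, and by (\ref{phi}) it is the average of
$\rho^{(t)}(\bar A)$. This proves the agreement.

\subsection{Failure for four particles}

We show that \emph{for $\sin\gamma\neq0$ the conjecture is false for the energy
density in states of three solitons and one antisoliton}. The argument does not
use (\ref{loc}). We compare (\ref{PT}) with the exact value, which by translation
invariance is $\sum_jE_j/L$ above the vacuum, up to exponentially small terms.

With the vacuum value subtracted, both sides of (\ref{PT}) are cubic polynomials
in $L$. The subsets with $|A|\geq3$ contribute only $O(L)$, and the others are
given by (\ref{energy}). For three and four particles
\[
\rho=L^n\prod_jE_j+L^{n-1}\sum_{k<l}(E_k+E_l)\phi_{kl}\prod_{j\neq k,l}E_j
+O(L^{n-2}).
\]
The $L^3$ terms agree. The right hand side of (\ref{PT}) minus the left hand side
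is then $DL^2+O(L)$, where
\begin{equation}
D=\sum_{k<l}E_iE_j(E_k+E_l)\Big[E_i(\phi^{[i]}_{kl}-\phi_{kl})
+E_j(\phi^{[j]}_{kl}-\phi_{kl})+(E_k+E_l)(\tilde\phi_{kl}-\phi_{kl})\Big]
\label{D}
\end{equation}
and $\{i,j\}$ is the complement of $\{k,l\}$. We have introduced
$\phi^{[i]}_{kl}=\sum_{s,t}|\mathcal C_{st}|^2\phi^{(t)}_{kl}$ for $A=\{i\}$,
and $\tilde\phi_{kl}=\sum_{s,t}|\mathcal C_{st}|^2\phi^{(s)}_{kl}$ for
$A=\{k,l\}$.

Take $\theta_1=2\Lambda$ and $\theta_2=\Lambda$, keep $\theta_3>\theta_4$ fixed,
and let $\Lambda\to\infty$. All the energy factors in (\ref{D}) are
$O(E_1^2E_2)$. By (\ref{phi}), all the $\phi$'s with indices $kl$ are bounded by
$\|\hat\phi(\theta_k-\theta_l)\|$, which tends to zero unless $kl=34$. Therefore
\begin{equation}
\frac{D}{E_1^2E_2}=(E_3+E_4)\big(\phi^{[1]}_{34}-\phi_{34}\big)+o(1).
\label{Dlim}
\end{equation}

Let $e_k$ be the vector in which the antisoliton has label $k$. We need the
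eigenvectors of $T_3=S_{32}S_{31}S_{34}$ for the full system, and of
$T_3=S_{32}S_{34}$ for the subsystem $\{2,3,4\}$. As $\theta\to-\infty$ we have
$S_R\to0$ and $S_T\to q=e^{-2i\alpha}$, with $\alpha=(\pi+\gamma)/2$. Up to a
scalar phase, $T_3$ therefore tends to $q$ on the vectors $e_k$ with $k<3$. On
the span of $e_3,e_4$ it tends to
\[
W_\nu=\diag(q^\nu,1)\,(S_T+S_R\sigma^x),
\]
where $\nu=2$ for the full system and $\nu=1$ for the subsystem. From now on
$S_T$ and $S_R$ are taken at $\theta=\theta_3-\theta_4$. With
$\tan\eta=\sin\gamma/\sinh(\theta/\xi)$ we find
\begin{gather*}
W_\nu\propto e^{-i\nu\alpha\sigma^z}e^{i\eta\sigma^x}
=\cos\nu\alpha\cos\eta+i\,\mathbf b_\nu\cdot\boldsymbol\sigma ,\\
\mathbf b_\nu=(\cos\nu\alpha\sin\eta,\ \sin\nu\alpha\sin\eta,\
-\sin\nu\alpha\cos\eta)\neq0 .
\end{gather*}

We must check that the eigenvalues we use stay simple in the limit. We have
$|S_T|<1$ and $1+S_T^2-S_R^2=(q+q^{-1})S_T$. It follows that
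$\det(W_1-q)=(1-q)(S_T-q)\neq0$. So the three-particle spectrum in the sector of
one antisoliton is simple, and its projectors converge. The eigenvalues of $W_2$
are $q$ and $q(S_T^2-S_R^2)$. The second one differs from $q$ because
$|(q+q^{-1})S_T|<2$. We choose $\Psi$ on this branch. It converges to a vector in
the span of $e_3,e_4$ whose expectation value of $\boldsymbol\sigma$ is
$\pm\mathbf b_2/|\mathbf b_2|$.

On this span $\hat\phi_{34}$ is $\eta'\sigma^x$ plus a scalar, where
$\eta'=d\eta/d\theta$. The eigenvectors of the subsystem point along
$\pm\mathbf b_1$, so averaging over them projects $\mathbf b_2$ onto
$\mathbf b_1$. Using
\[
\mathbf b_1\cdot\mathbf b_2=\cos\alpha\,(\sin^2\eta+2\sin^2\alpha\cos^2\eta)\ ;
\qquad |\mathbf b_1|^2=\sin^2\eta+\sin^2\alpha\cos^2\eta ,
\]
we obtain
\begin{equation}
\phi^{[1]}_{34}-\phi_{34}\ \longrightarrow\
\pm\eta'\,\frac{(\mathbf b_1\cdot\mathbf b_2)\,b_1^x-|\mathbf b_1|^2b_2^x}
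{|\mathbf b_1|^2|\mathbf b_2|}
=\pm\frac{\eta'\sin\eta\,\cos^2(\gamma/2)}{|\mathbf b_1|^2|\mathbf b_2|} .
\end{equation}
Every factor is non-zero when $\sin\gamma\neq0$.

By (\ref{Dlim}), $D\neq0$ for large finite $\Lambda$. The estimates are stable
under small changes of the rapidities, so $D\neq0$ on an open set. We fix a
generic point $\theta^*$ of this set. As $L\to\infty$ the BY solutions of this
branch become dense, so there are levels with $\theta^I\to\theta^*$. For these
levels the prediction of (\ref{PT}) exceeds the exact expectation value by
\[
\frac{D(\theta^*)}{E_1E_2E_3E_4}\,\frac1{L^2}+o(L^{-2}).
\]
This is a power of the volume, so the conjecture is false. Formula (\ref{main})
gives the exact value in the same states, by section 3.5.

\section{Conclusion}

We obtained the diagonal form factors of the BY domain for a general factorized
scattering matrix. The finiteness of the symmetric form factors and the
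counterexample to the P\'almai--Tak\'acs conjecture rest on the form factor
axioms and the BY spectrum. The identification of (\ref{main}) with the finite
volume matrix element uses in addition the locality assumption (\ref{loc}), or
a deformation as in section 3.4. For diagonal scattering the derivation removes
the cluster property and the condition $S(\infty)=1$ from the argument of
\cite{BW}, and hence from the resulting derivation of the LeClair-Mussardo
series.

The conjecture fails because the spectators twist the periodicity condition of a
subsystem, so the eigenvectors of the isolated subsystem are not the right basis.
The functions $f_A$ avoid this by keeping the eigenvector of the full system.

We have not treated coinciding rapidities within one state, crossings of
transfer matrix eigenvalues, or exponential corrections. A natural next step is
to sum (\ref{main}) over a thermal ensemble and look for a LeClair-Mussardo
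series for non-diagonal scattering.

\end{document}
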